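\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\XO}{\mathsf{X}^{OTW}}
\newcommand{\YO}{\mathsf{Y}^{OTW}}
\newcommand{\alf}{\mathscr{A}}
\newcommand{\lang}{\mathcal{L}_{\mathsf{X}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HU}{\widehat{\mathcal{U}}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\OX}{\widetilde{\mathcal{O}}_{\mathsf{X}}}
\newcommand{\OY}{\widetilde{\mathcal{O}}_{\mathsf{Y}}}
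\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\wh}{\widetilde{h}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dom}{\operatorname{dom}}

\title[Conjugacy of subshifts via inner automorphisms]{Conjugacy of one-sided subshifts via inner automorphisms of their C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Subshifts, infinite alphabets, C*-algebras, conjugacy, weighted actions}
\subjclass[2020]{Primary: 46L55, 37B10. Secondary: 37A55}

\begin{document}

\begin{abstract}
Boava, de Castro, Gon\c{c}alves and van Wyk characterized conjugacy of Ott--Tomforde--Willis subshifts over countable alphabets by means of the subshift C*-algebra and its weighted circle actions. We give a short proof of their theorem that starts from the generators and relations. The shift is recovered by writing certain inner automorphisms as limits of weighted automorphisms, so that neither groupoids nor uniqueness theorems are needed. The proof is valid for alphabets of any cardinality. We also obtain the invariance of the algebra under isometric conjugacy.
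\end{abstract}

\maketitle

\section{Introduction}

Conjugacy is the basic notion of equivalence in symbolic dynamics, and C*-algebras have been used to study it since the work of Cuntz and Krieger. They showed that conjugate one-sided irreducible Markov shifts have isomorphic algebras, by an isomorphism that respects the diagonal and the gauge action \cite[Proposition~2.17]{CK}. Carlsen proved invariance of the algebra for all subshifts over finite alphabets \cite{Carlsen}, and Brix and Carlsen found additional structure that makes it a complete invariant \cite{BC}.

Matsumoto discovered that conjugacy is also detected by the family of gauge actions weighted by integer-valued functions, first for irreducible Markov shifts \cite{Mat1} and then for normal subshifts \cite{Mat2}. Armstrong, Brix, Carlsen and Eilers proved a theorem of this kind for partially defined local homeomorphisms \cite{ABCE}. These proofs recover the orbit structure first, as a continuous orbit equivalence or through the groupoid reconstruction theory of \cite{CRST}, and then compare sums of weights along orbits.

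Over an infinite alphabet, a subshift $\X$ has a compact version $\XO$, introduced by Ott, Tomforde and Willis \cite{OTW}. Boava, de Castro, Gon\c{c}alves and van Wyk attached a C*-algebra $\OX$ to $\X$ and, for countable alphabets, characterized the conjugacies of $\XO$ through $\OX$ and its weighted actions \cite[Theorem~6.9]{BCGW}. Their proof has three ingredients: the lifting of conjugacies to a Stone dual \cite[Theorem~7.6]{BCGWalg}, a realization of $\OX$ as the C*-algebra of a Deaconu--Renault groupoid, and \cite[Proposition~3.12]{ABCE}.

The purpose of this paper is to prove that theorem without any of the three (Theorem~\ref{main}). We rely only on Stone duality and elementary C*-algebra theory, and we do not need the alphabets to be countable. The idea is easiest to see for a finite alphabet. For $g\in C(\X,\Z)$, the weighted automorphism $\gamma_z^{g-g\circ\sigma}$ is conjugation by the unitary $z^g$. An isomorphism that induces a homeomorphism $h$ must match these unitaries. If it also matches the weighted automorphisms, then for each $x$ there is a $y$ with
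\[g(h(x))-g(h(\sigma x))=g(y)-g(\sigma y)\qquad\text{for all }g.\]
Unless $x$ is a fixed point, this says that $y=h(x)$ and $h(\sigma x)=\sigma h(x)$. Over an infinite alphabet $g\circ\sigma$ may be discontinuous, and we truncate it to finitely many letters and pass to a limit.

That coboundaries give inner automorphisms is a standard fact about actions defined by cocycles (see \cite{Renault,Mat0} for such actions), and testing an identity between weights against characteristic functions is also the last step in \cite{Mat1}. Our contribution is to use the coboundaries to bypass the recovery of orbits. In the other direction, we send each generator to a finite sum of generators cut down by a projection, in the spirit of \cite{CK,Carlsen}. We do not reprove the general theorem of \cite{ABCE}, in which no commutative subalgebra is assumed to be preserved, nor the results of \cite{BCGW} on K-theory and continuous orbit equivalence.

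Section~\ref{s:symbolic} collects the symbolic dynamics that we need. In Section~\ref{s:algebra} we rewrite the relations of $\OX$ and prove the approximation of inner automorphisms. Section~\ref{s:conjugacy} contains the proof of Theorem~\ref{main}, followed by the results on isometric conjugacy (Corollary~\ref{isometric}).

\section{Symbolic dynamics and Stone duals}\label{s:symbolic}

The definitions are those of \cite{OTW,BCGWalg,BCGW}. Let $\alf$ be a set and $\N=\{0,1,2,\ldots\}$. A \emph{subshift} is a non-empty set $\X\subseteq\alf^\N$ consisting of all sequences that avoid a given family of finite words. Its \emph{language} $\lang$ is the set of finite prefixes of its points, including the empty word $\omega$. We discard unused letters, so that $\alf\subseteq\lang$. For finite words $\alpha,\beta$, put
\[C(\alpha,\beta)=\{\beta x\in\X:\alpha x\in\X\},\qquad Z_\beta=C(\omega,\beta),\qquad F_\alpha=C(\alpha,\omega).\]
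The set $C(\alpha,\beta)$ is empty unless $\alpha,\beta\in\lang$.

The \emph{OTW-subshift} $\XO$ consists of $\X$ and the words $\alpha\in\lang$ such that $\alpha a\in\lang$ for infinitely many letters $a$. When $\omega$ is one of its points, it is written $\vec0$. The shift $\sigma$ deletes the first letter and fixes $\vec0$. Let $\CZ(\alpha)$ be the set of points of $\XO$ with prefix $\alpha$. The topology is generated by the sets $\CZ(\alpha)\setminus\bigcup_{a\in F}\CZ(\alpha a)$ with $F\subseteq\alf$ finite.

Sending a point to its set of finite prefixes identifies $\XO$ with the closure of $\X$ in $\{0,1\}^{\lang}$. Indeed, an element of that closure is the set of prefixes of a finite or infinite word. An infinite word occurs exactly when it lies in $\X$, and a finite word $\alpha$ occurs exactly when $Z_\alpha$ is not covered by finitely many $Z_{\alpha a}$. Thus $\XO$ is compact Hausdorff, $\X$ is dense in it, and its clopen sets are the Boolean combinations of the $\CZ(\alpha)$. The sets $\CZ(a)$, $a\in\alf$, partition $\XO\setminus\{\vec0\}$, and $\sigma$ is continuous on each of them.

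\begin{definition}
A \emph{conjugacy} is a homeomorphism $h:\XO\to\YO$ that commutes with $\sigma$ and preserves lengths.
\end{definition}

The length of $x$ is $\inf\{n:\sigma^nx=\vec0\}$. So a homeomorphism that commutes with $\sigma$ is a conjugacy exactly when it maps $\XO\setminus\{\vec0\}$ onto $\YO\setminus\{\vec0\}$.

Let $\U=\U_\X$ be the Boolean algebra of subsets of $\X$ generated by the sets $C(\alpha,\beta)$. For $a\in\alf$ and $A\subseteq\X$, write
\[aA=Z_a\cap\sigma^{-1}(A),\qquad a^{-1}A=\sigma(Z_a\cap A).\]
The second set is the relative range $r(A,a)$ of \cite{BCP}.

\begin{lemma}\label{smallest}
$\U$ is the smallest Boolean algebra of subsets of $\X$ that contains $\X$ and is closed under $A\mapsto aA$ and $A\mapsto a^{-1}A$ for all $a\in\alf$.
\end{lemma}

\begin{proof}
Both operations preserve unions and differences, and on the generators
\begin{equation}\label{generators}
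\begin{gathered}
aC(\alpha,\beta)=C(\alpha,a\beta),\qquad a^{-1}C(\alpha,\omega)=C(\alpha a,\omega),\\
a^{-1}C(\alpha,b\beta)=\begin{cases}F_a\cap C(\alpha,\beta)&\text{if }b=a,\\ \emptyset&\text{if }b\neq a.\end{cases}
\end{gathered}
\end{equation}
Hence $\U$ is closed under them. The first line also shows that they produce every $C(\alpha,\beta)$ from $\X=C(\omega,\omega)$.
\end{proof}

Call $K\in\U$ \emph{regular} if it meets only finitely many $Z_a$. For regular $K$ and $A\in\U$, the sets
\begin{equation}\label{regular}
K\cap\sigma^{-1}(A)=\bigcup_a\,(K\cap aA),\qquad \sigma(K\cap A)=\bigcup_a\,a^{-1}(K\cap A)
\end{equation}
belong to $\U$, because only finitely many terms are non-empty.

The Stone dual $\HU$ is the compact space of ultrafilters of $\U$, whose clopen sets are the $O_A=\{\xi:A\in\xi\}$. We regard $\X$ as a dense subset of $\HU$ by identifying $x$ with $\{A:x\in A\}$. Let $\pi(\xi)$ be the word whose finite prefixes are the $\alpha$ with $Z_\alpha\in\xi$. As a map into $\{0,1\}^{\lang}$, $\pi$ is continuous and is the identity on $\X$. It is therefore a continuous surjection $\pi:\HU\to\XO$, and $\pi^{-1}(\CZ(\alpha))=O_{Z_\alpha}$. Finally, the formula $\hs(\xi)=\{A:aA\in\xi\}$ for $\xi\in O_{Z_a}$ defines a continuous extension $\hs$ of $\sigma|_\X$ to the open set $\dom(\hs)=\bigcup_aO_{Z_a}$. We have
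\begin{equation}\label{factor}
\dom(\hs)=\pi^{-1}\big(\XO\setminus\{\vec0\}\big),\qquad \pi\circ\hs=\sigma\circ\pi\ \text{ on }\dom(\hs),
\end{equation}
where the second identity holds because $aZ_\alpha=Z_{a\alpha}$.

\section{C*-algebras of subshifts and weighted actions}\label{s:algebra}

\subsection{Generators and relations}

\begin{definition}[\cite{BCGW}]\label{algebra}
$\OX$ is the universal unital C*-algebra on projections $p_A$, $A\in\U$, and partial isometries $s_a$, $a\in\alf$, such that
\begin{enumerate}[(R1)]
\item $p_\X=1$, $p_\emptyset=0$, $p_{A\cap B}=p_Ap_B$ and $p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
\item $s_\beta s_\alpha^*s_\alpha s_\beta^*=p_{C(\alpha,\beta)}$ for $\alpha,\beta\in\lang$.
\end{enumerate}
Here $s_\omega=1$ and $s_{a_1\cdots a_n}=s_{a_1}\cdots s_{a_n}$.
\end{definition}

It is convenient to replace (R2) by relations that involve one letter at a time. They are a variant of the relations for labelled spaces in \cite{BCP}.

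\begin{lemma}\label{presentation}
Suppose that projections $p_A$ in a unital C*-algebra satisfy \textup{(R1)}. Elements $s_a$ of that algebra are partial isometries satisfying \textup{(R2)} if and only if
\begin{equation}\label{relations}
s_ap_As_a^*=p_{aA}\quad\text{and}\quad s_a^*p_As_a=p_{a^{-1}A}\qquad(a\in\alf,\ A\in\U).
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{relations} holds, then $s_a^*s_a$ is a projection, and (R2) follows by starting from $p_\X=1$ and iterating the first line of \eqref{generators}.

Conversely, (R2) gives $s_\alpha^*s_\alpha=p_{F_\alpha}$ and $s_as_a^*=p_{Z_a}$, so that $s_a^*s_b=\delta_{a,b}\,p_{F_a}$. If $\alpha\in\lang$ and $\alpha a\notin\lang$, then $s_\alpha s_a=s_\alpha p_{F_\alpha}p_{Z_a}s_a=0$. Hence (R2) holds for all finite words, both sides being zero for words outside $\lang$. Now \eqref{relations} for $A=C(\alpha,\beta)$ is read off from \eqref{generators}. The sets $A$ that satisfy \eqref{relations} are closed under complements, by linearity. They are closed under intersections, because $s_a^*s_a$ and $s_as_a^*$ commute with every $p_A$. So they exhaust $\U$.
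\end{proof}

On $\ell^2(\X)$, let $p_A$ be multiplication by $1_A$, and let $s_a$ send $\delta_x$ to $\delta_{ax}$ if $ax\in\X$ and to $0$ otherwise. These operators satisfy (R1) and \eqref{relations}, so $p_A\ne0$ in $\OX$ when $A\neq\emptyset$. Consequently $1_{O_A}\mapsto p_A$ extends to an embedding of $C(\HU)$, which we use to view $C(\HU)$ as a subalgebra of $\OX$. It contains $\pi^*(C(\XO))=\{f\circ\pi:f\in C(\XO)\}$.

By \eqref{relations}, linearity and continuity, if $f\in C(\HU)$ then $s_afs_a^*$ is the element of $C(\HU)$ that equals $f\circ\sigma$ on $Z_a$ and $0$ on the rest of $\X$. Multiplying by $s_a$ on the right, we get, for $f,f'\in C(\HU)$,
\begin{equation}\label{commute}
s_af=f's_a\qquad\text{whenever }f'=f\circ\sigma\text{ on }Z_a.
\end{equation}

For a regular set $K$, define $s_K=\sum_ap_Ks_a$. This is a finite sum, and $s_{Z_a}=s_a$.

\begin{lemma}\label{sK}
If $K$ is regular and $\sigma$ is injective on $K$, then for all $A\in\U$,
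\[s_Kp_As_K^*=p_{K\cap\sigma^{-1}(A)}\quad\text{and}\quad s_K^*p_As_K=p_{\sigma(K\cap A)}.\]
\end{lemma}

\begin{proof}
By \eqref{commute}, $p_Ks_a=s_ap_{a^{-1}K}$. The sets $a^{-1}K$ are pairwise disjoint since $\sigma$ is injective on $K$, and the sets $Z_a$ are pairwise disjoint. So the cross terms vanish in both products. By \eqref{relations} the remaining terms add up to $\sum_ap_{K\cap aA}$ and $\sum_ap_{a^{-1}(K\cap A)}$, and \eqref{regular} finishes the proof.
\end{proof}

\subsection{Weighted actions}

Let $f\in C(\HU,\Z)$ and $z\in\T$. Since $z^f$ is a unitary in $C(\HU)$, the elements $p_A$ and $z^fs_a$ satisfy \eqref{relations}. This defines the \emph{weighted action} $\gamma^{\X,f}$ of $\T$ on $\OX$:
\[\gamma^{\X,f}_z(p_A)=p_A,\qquad\gamma^{\X,f}_z(s_a)=z^fs_a.\]
The weight $f=1$ gives the gauge action.

For $g\in C(\XO,\Z)$ and a finite set $F\subseteq\alf$, define $g_F\in C(\XO,\Z)$ by
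\[g_F(x)=\begin{cases}g(x)-g(\sigma x)&\text{if }x\text{ begins with a letter of }F,\\ g(x)&\text{otherwise.}\end{cases}\]
Limits over $F$ are taken along the finite subsets of $\alf$, ordered by inclusion.

\begin{proposition}\label{inner}
Let $g\in C(\XO,\Z)$, $z\in\T$ and $u=z^{g\circ\pi}$. Then $us_au^*=z^{g_F\circ\pi}s_a$ for $a\in F$, and
\[\lim_F\gamma_z^{\X,g_F\circ\pi}(t)=utu^*\qquad\text{for all }t\in\OX.\]
\end{proposition}

\begin{proof}
If $a\in F$, then $g_F-g=-g\circ\sigma$ on $Z_a$, so $s_au^*=z^{(g_F-g)\circ\pi}s_a$ by \eqref{commute}. This is the first claim. Both automorphisms fix every $p_A$, so they agree on any given *-polynomial in the generators once $F$ is large. Such polynomials are dense, and automorphisms are isometric.
\end{proof}

\section{Conjugacy and the C*-algebra of a subshift}\label{s:conjugacy}

For countable alphabets, the next result is \cite[Theorem~6.9]{BCGW}. There the set of weights in (c) is printed as $C(\Y,\Z)$. We write $C(\HU_\Y,\Z)$, the set for which $g\circ\wh$ and $\gamma^{\Y,g}$ are defined; Remark~\ref{weights} covers the other possible reading.

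\begin{theorem}\label{main}
Let $\X$ and $\Y$ be subshifts over arbitrary alphabets. For a homeomorphism $h:\XO\to\YO$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $h$ is a conjugacy.
\item Some homeomorphism $\hh:\HU_\X\to\HU_\Y$ satisfies $\pi_\Y\circ\hh=h\circ\pi_\X$, maps $\dom(\hs_\X)$ onto $\dom(\hs_\Y)$, and satisfies $\hh\circ\hs_\X=\hs_\Y\circ\hh$ on $\dom(\hs_\X)$.
\item There are a *-isomorphism $\Phi:\OX\to\OY$ and a homeomorphism $\wh:\HU_\X\to\HU_\Y$ such that
\begin{enumerate}[(a)]
\item $\Phi$ maps $\pi_\X^*(C(\XO))$ onto $\pi_\Y^*(C(\YO))$;
\item $\Phi(f\circ\pi_\X)=f\circ h^{-1}\circ\pi_\Y$ for every $f\in C(\XO)$;
\item $\Phi\circ\gamma_z^{\X,g\circ\wh}=\gamma_z^{\Y,g}\circ\Phi$ for every $g\in C(\HU_\Y,\Z)$ and $z\in\T$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) The map $h$ restricts to a bijection $\X\to\Y$. Let $a$ be a letter of $\X$. The set $h(\CZ(a))$ is clopen and omits $\vec0$, so by compactness it is covered by finitely many $\CZ(b)$. Hence $h(Z_a)=h(\CZ(a))\cap\Y$ is a regular element of $\U_\Y$. As $h$ commutes with $\sigma$, the shift is injective on $h(Z_a)$, and for $A\subseteq\X$,
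\begin{equation}\label{transport}
h(aA)=h(Z_a)\cap\sigma^{-1}(h(A)),\qquad h(a^{-1}A)=\sigma\big(h(Z_a)\cap h(A)\big).
\end{equation}
By \eqref{regular}, the Boolean algebra $\{A\subseteq\X:h(A)\in\U_\Y\}$ is closed under the operations of Lemma~\ref{smallest}, so it contains $\U_\X$. The same applies to $h^{-1}$. Thus $A\mapsto h(A)$ is an isomorphism $\U_\X\to\U_\Y$, and it induces a homeomorphism $\hh:\HU_\X\to\HU_\Y$ extending $h|_\X$. The identity $\pi_\Y\circ\hh=h\circ\pi_\X$ holds on the dense set $\X$, hence everywhere. By \eqref{factor}, $\hh$ maps $\dom(\hs_\X)$ onto $\dom(\hs_\Y)$, and the last identity in (ii) again holds by density.

\medskip
(ii)$\Rightarrow$(i) By \eqref{factor} and the surjectivity of $\pi_\X$, we have $h(x)=\vec0$ if and only if $x=\vec0$. For $x=\pi_\X(\xi)\ne\vec0$,
\[h(\sigma x)=\pi_\Y\big(\hh(\hs_\X\xi)\big)=\pi_\Y\big(\hs_\Y\hh(\xi)\big)=\sigma h(x).\]

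\medskip
(i)$\Rightarrow$(iii) We keep the notation of the first paragraph. By Lemma~\ref{sK} and \eqref{transport}, the elements $p_{h(A)}$ and $s_{h(Z_a)}$ of $\OY$ satisfy the relations (R1) and \eqref{relations} of $\X$. So there is a *-homomorphism $\Phi:\OX\to\OY$ with
\[\Phi(p_A)=p_{h(A)},\qquad\Phi(s_a)=s_{h(Z_a)}.\]
If $K\in\U_\X$ is regular, then $h(K)$ is the disjoint union of finitely many regular sets $h(K\cap Z_a)$, and
\[\Phi(s_K)=\sum_{a,b}p_{h(K\cap Z_a)}s_b=\sum_bp_{h(K)}s_b=s_{h(K)}.\]
Since $s_a=s_{Z_a}$, it follows that the homomorphism built from $h^{-1}$ is inverse to $\Phi$. On $C(\HU_\X)$ we have $\Phi(f)=f\circ\hh^{-1}$, which gives (a) and (b). Condition (c) holds with $\wh=\hh$, because both sides send $p_A$ to $p_{h(A)}$ and $s_a$ to $z^gs_{h(Z_a)}$.

\medskip
(iii)$\Rightarrow$(i) Put $k=\pi_\Y\circ\wh:\HU_\X\to\YO$. Note that $h^{-1}$ also satisfies (iii), with $\Phi^{-1}$ and $\wh^{-1}$.

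\smallskip
\emph{Step 1. If $\xi\in\dom(\hs_\X)$, $x=\pi_\X(\xi)$ and $y=k(\xi)$, then $y\neq\vec0$ and}
\begin{equation}\label{key}
g(h(x))-g(h(\sigma x))=g(y)-g(\sigma y)\qquad\text{for all }g\in C(\YO,\Z).
\end{equation}
Let $a$ be the first letter of $x$, and fix $z\in\T$ of infinite order. Given $g$, put $f=g\circ h$ and $u=z^{f\circ\pi_\X}$. By (b), $\Phi(u)=z^{g\circ\pi_\Y}$. Using (c), and then Proposition~\ref{inner} for $\Y$ and for $\X$, we obtain
\[z^{g_F\circ k}s_a=\Phi^{-1}\Big(\gamma_z^{\Y,g_F\circ\pi_\Y}\big(\Phi(s_a)\big)\Big)\ \longrightarrow\ us_au^*=z^{f_{\{a\}}\circ\pi_\X}s_a,\]
where $F$ runs over the finite sets of letters of $\Y$. Multiplying by $s_a^*$ on the right turns this into a limit in $C(\HU_\X)$, which we evaluate at $\xi\in O_{Z_a}$. The integers $g_F(y)$ are eventually constant and $z$ has infinite order, so
\[g_F(y)=g(h(x))-g(h(\sigma x))\qquad\text{for all large }F.\]
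If $y=\vec0$, then $g_F(y)=g(y)$, and $g=1$ gives $1=0$. So $y\ne\vec0$, and \eqref{key} follows once $F$ contains the first letter of $y$.

\smallskip
\emph{Step 2. $h$ commutes with $\sigma$.} Suppose that $\sigma x\ne x$. Then $x\neq\vec0$, so Step~1 applies to any $\xi\in\pi_\X^{-1}(x)$. If $y=k(\xi)$ were different from $h(x)$, the characteristic function of a clopen set containing $h(x)$ but neither $h(\sigma x)$ nor $y$ would violate \eqref{key}. Hence
\begin{equation}\label{lift}
k(\xi)=h(x)\qquad\text{whenever }\pi_\X(\xi)=x\text{ and }\sigma x\ne x.
\end{equation}
Now \eqref{key} reads $g(h(\sigma x))=g(\sigma h(x))$ for all $g$, and so $h(\sigma x)=\sigma h(x)$.

Suppose instead that $\sigma x=x$. If $h(x)$ were not fixed, the previous case applied to $h^{-1}$ would give $h^{-1}(\sigma h(x))=\sigma x=x$, that is, $\sigma h(x)=h(x)$. So $h(x)$ is fixed.

\smallskip
\emph{Step 3. $h$ preserves lengths.} Let $a$ be a letter of $\X$. The set $k(O_{Z_a})$ is compact, and it omits $\vec0$ by Step~1. The only possible fixed point in $\CZ(a)$ is $a^\infty$, so by \eqref{lift} the open set $h(\CZ(a))\setminus k(O_{Z_a})$ has at most one point. That point, if present, is isolated and so lies in the dense subset $\Y$. Therefore $\vec0\notin h(\CZ(a))$. Thus $h$ sends non-zero points to non-zero points, and by symmetry so does $h^{-1}$.
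\end{proof}

\begin{remark}\label{weights}
The theorem stays true if (c) is required only for the weights $g\circ\pi_\Y$ with $g\in C(\YO,\Z)$, as in \cite{Mat2}. Other weights enter only in the two appeals to symmetry, in Steps~3 and~2, and these can be replaced as follows.

For Step~3, let $b$ be a letter of $\Y$ and $t=\Phi^{-1}(s_b)$, so that $\gamma_z^{\X,1}(t)=zt$ for all $z$. The relations $s_a^*s_c=\delta_{a,c}\,p_{F_a}$ and $p_As_a=s_ap_{a^{-1}A}$ show that the elements $s_\alpha p_As_\beta^*$ span a dense subspace of $\OX$. Averaging over $\T$, we see that $t$ is in the closed span of those with $|\alpha|=|\beta|+1$. Hence $\sum_{a\in F}p_{Z_a}t\to t$, and the function $tt^*=1_{\CZ(b)}\circ h\circ\pi_\X$ vanishes off $\dom(\hs_\X)$. As $b$ is arbitrary, $h(\vec0)=\vec0$ if $\vec0\in\XO$.

For Step~2, let $W$ be the open set of those $\xi$ for which $k(\xi)$ is not fixed. If $\xi\in W\cap\dom(\hs_\X)$, then $\pi_\X(\xi)$ is not fixed by \eqref{key}. So \eqref{lift} and density give $k=h\circ\pi_\X$ on $W$. Now suppose that $h(x)$ is not fixed, so that $x\ne\vec0$. Choose $\xi$ with $k(\xi)=h(x)$. Then $\xi\in W$ and $\pi_\X(\xi)=x$, and hence $x$ is not fixed.
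\end{remark}

We end with the product metric, $d(x,x')=2^{-n}$ where $n\in\N$ is the first index with $x_n\neq x'_n$. The following statement contains \cite[Theorems~6.11 and~6.13]{BCGW}.

\begin{corollary}\label{isometric}
Let $\X$ and $\Y$ be subshifts over arbitrary alphabets. Every isometric conjugacy $h:\X\to\Y$ extends to a conjugacy $\XO\to\YO$, and it induces a *-isomorphism $\OX\to\OY$ that maps $C(\HU_\X)$ onto $C(\HU_\Y)$ and intertwines the gauge actions. Every conjugacy $\XO\to\YO$ restricts to a conjugacy $\X\to\Y$ for the product topologies.
\end{corollary}

\begin{proof}
Two points are at distance $1$ exactly when their first letters differ. So $\theta(x_0)=h(x)_0$ defines a bijection between the two alphabets, and $h(x)_n=h(\sigma^nx)_0=\theta(x_n)$. In other words, $h$ only renames the letters, and renaming them in finite words as well gives a conjugacy $\XO\to\YO$. The isomorphism constructed in the proof of Theorem~\ref{main} maps $C(\HU_\X)$ onto $C(\HU_\Y)$, and it intertwines the gauge actions by (c) with $g=1$. For the last assertion, a conjugacy of OTW-subshifts maps $\X$ onto $\Y$, and the topology that $\X$ inherits from $\XO$ has the sets $Z_\alpha$ as a basis.
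\end{proof}

\end{document}
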